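\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pth}[1]{\left(#1\right)}
\DeclareMathOperator{\vol}{vol}

\title{Brackets, Containers, and the Entropy of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distribution-free bracketing entropy of halfspaces in $\R^d$ to first order. It equals $(1+o(1))\,d\ln(\sqrt d/\e)$ as $d/\e\to\infty$, uniformly in $d\ge2$ and $\e\le1/2$, and the same formula holds for $\e$-containers. Braverman, Kol, Moran and Saxena gave containers of size $(d/\e)^{O(d)}$. Dutta, Ghosh and Moran later stated the bound $(2/\e)^{O(d)}$, with a constant below $7.03$ in the exponent. Our upper bound brings that constant down to $1+o(1)$, at the price of a factor $d^{(1/2+o(1))d}$. Our lower bound shows that this factor is necessary, so the bound $(2/\e)^{O(d)}$ does not hold with an absolute constant.
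\end{abstract}

\section{Introduction}

Approximating a set from one side can be much harder than approximating it with errors on both sides. By Haussler's theorem~\cite{Haussler}, for any probability measure on $\R^d$ there are $(O(1)/\e)^{d+1}$ sets that approximate every halfspace up to a symmetric difference of measure $\e$. In this article we find the extra cost of one-sided approximation. It turns out to be a factor of about $\sqrt d$ per dimension.

One-sided approximations appear under three names. Let $\mu$ be a probability measure and $\mathcal H$ a family of measurable sets. An \emph{$\e$-bracket} for $\mathcal H$ is a collection of pairs $(F^-,F^+)$ of measurable sets such that each $H\in\mathcal H$ has a pair with
\[
F^-\subseteq H\subseteq F^+\qquad\text{and}\qquad \mu(F^+\setminus F^-)\le\e .
\]
The logarithm of the least number of pairs is the \emph{bracketing entropy}. It is a classical quantity in empirical process theory, and it also bounds regret in smoothed online learning~\cite{HRS}.

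For a finite set system $(X,\mathcal R)$, an \emph{$\e$-container} is a family $\mathcal C\subseteq2^X$ such that each $R\in\mathcal R$ lies in some $C\in\mathcal C$ with $|C\setminus R|\le\e|X|$. Containers were used in~\cite{BKMS} to design protocols for distributed learning. The upper sets of a bracket for the uniform measure on $X$ form a container.

Finally, a \emph{$\lambda$-heavy $\eta$-Mnet}~\cite{MR} is a family such that every $R\in\mathcal R$ with $|R|\ge\eta|X|$ contains a member of size at least $\lambda|R|$. Mnets are a discrete counterpart of the Macbeath regions of convex geometry. Dutta, Ghosh and Moran~\cite{DGM} related them to brackets and containers. Our construction makes use of Macbeath regions in their original geometric form.

Section~\ref{sec:results} states our bounds and compares them with earlier ones. Section~\ref{sec:background} collects background. Section~\ref{sec:general} states three general tools, and Section~\ref{sec:proofs} contains the proofs.

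\section{Related work and outline of our results}\label{sec:results}

Let $N(d,\e)$ be the least $N$ such that, for every Borel probability measure on $\R^d$, the open and closed halfspaces have an $\e$-bracket with at most $N$ pairs.

For fixed $d$, the cuttings of Chazelle and Friedman~\cite{CF}, applied in the dual space, give brackets of size $O_d(\e^{-d})$. This is the right order in $\e$. Braverman, Kol, Moran and Saxena~\cite{BKMS} made the dependence on $d$ explicit and proved the bound $(d/\e)^{O(d)}$; see~\cite{HRS} for general measures. They triangulate the dual arrangement of a sample of about $d^2/\e$ points. With the count of simplices given by Ezra, Har-Peled, Kaplan and Sharir~\cite{EHKS}, this method gives $(d^2/\e)^d$, up to logarithmic factors in the base.

The strongest bound stated so far is $(2/\e)^{O(d)}$, in~\cite[Theorem~2.3]{DGM}, where the constant in the exponent is reported to be below $7.03$. That paper also gives a lower bound of $\Omega_d(\e^{-\lfloor(d+1)/3\rfloor})$.

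\subsection{Bounds for points and halfspaces}

\paragraph{Upper bound.} Our main result is the following.

\begin{theorem}[Brackets and containers for halfspaces]\label{thm:upper}
There is an absolute constant $C$ such that for all $d\ge1$ and $\e\in(0,1/2]$,
\[
N(d,\e)\le\pth{\frac{\sqrt d}{\e}}^{d}\exp\Bigl(Cd\bigl(\kappa+\sqrt{\kappa\ln(1/\e)}\bigr)\Bigr),
\qquad\text{where }\kappa=\ln\ln\frac{100d}{\e}.
\]
In particular, the halfspaces on any finite $X\subset\R^d$ have an $\e$-container of at most this size.
\end{theorem}

For constant $\e$ the bound is $(\sqrt d\,\log^{O(1)}d)^d$. Thus the base $d^2$ coming from triangulations drops to $\sqrt d$, up to logarithms. If $\e\le d^{-1/12}$ and $\e$ is below a suitable absolute constant, the bound is also smaller than $(2/\e)^{7.03d}$.

\paragraph{Lower bound.} The main term cannot be improved, even for containers.

\begin{theorem}[Lower bound for containers]\label{thm:lower}
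For all $d\ge2$ and $\e\in(0,1/2]$ there is a finite $X\subset\R^d$ such that every $\e$-container for the halfspaces on $X$ has at least $\bigl(\sqrt d/(50\e)\bigr)^d$ members.
\end{theorem}

\begin{corollary}[Bracketing entropy of halfspaces]\label{cor:main}
Uniformly in $d\ge2$ and $\e\in(0,1/2]$, as $d/\e\to\infty$,
\[
\ln N(d,\e)=(1+o(1))\pth{\tfrac12\,d\ln d+d\ln\tfrac1\e}.
\]
The same holds for the logarithm of the worst-case size of a smallest $\e$-container.
\end{corollary}

In~\cite{DGM} the size of a bracket counts sets rather than pairs. Corollary~\ref{cor:main} holds under either convention.

\begin{remark}\upshape
Fix $\e$ and let $d\to\infty$. Then Theorem~\ref{thm:lower} contradicts the bound $(2/\e)^{O(d)}$ of~\cite[Theorem~2.3]{DGM}. The proof there uses the halfspace Mnets of~\cite{MR} as if they gave $\frac12$-heavy $\frac12$-Mnets of size $2^{O(d)}$. Such Mnets do not exist in general: the complements of their members, together with $X$, would form a $\frac12$-container. This objection does not concern the qualitative connections between the three notions established in~\cite{DGM}.
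\end{remark}

We do not know whether the second factor in Theorem~\ref{thm:upper} can be replaced by $C^d$. For fixed $d$, cuttings do avoid its subpolynomial dependence on $1/\e$.

\subsection{Applications}

\paragraph{Polynomial thresholds and polytopes.} A polynomial threshold function is a halfspace in the space of monomials. Brackets for intersections are obtained by intersecting brackets. These standard reductions, used also in~\cite{HRS}, turn Theorem~\ref{thm:upper} into the following bounds.

\begin{corollary}
Let $\mu$ be any Borel probability measure on $\R^d$ and let $\e\le1/2$.
\begin{enumerate}
\item Polynomial threshold functions of degree $\Delta$ have $\e$-bracketing entropy at most $(1+o(1))\,r\ln(\sqrt r/\e)$ as $r/\e\to\infty$, where $r=\binom{d+\Delta}{\Delta}-1$.
\item Intersections of $k$ halfspaces have $\e$-bracketing entropy at most $(1+o(1))\,kd\ln(k\sqrt d/\e)$ as $kd/\e\to\infty$.
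\end{enumerate}
\end{corollary}

\paragraph{Distributed learning.} The protocols of~\cite{BKMS} transmit names of containers for a constant $\e$. By Corollary~\ref{cor:main}, such a name takes $(\frac12+o(1))\,d\log_2d$ bits in the worst case. The factor $\log d$ in those protocols therefore cannot be removed by substituting a smaller container family valid for all point sets. This is how~\cite{DGM} derives the bounds $O(d\log n)$ for learning halfspaces and $O(d^2\log n)$ for convex set disjointness on an $n$-point domain. Those two bounds need another proof; we do not claim that they are false.

\section{Notations, definitions, and background results}\label{sec:background}

\subsection*{Notations}

We write $[n]=\{1,\dots,n\}$. From now on, $O(\cdot)$ hides only absolute constants, and $C$ denotes an absolute constant that may change from line to line. Repeated points of a sample count as different elements. The minimum of the empty set is $+\infty$.

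\subsection*{Definitions and background results}

\begin{definition}
A \emph{difference system} on $[n]$ is a finite directed multigraph without loops in which each edge $f=(i,j)$ has a \emph{slack} $s_f(v)=c_f+v_i-v_j$, where $v\in\R^n$ and $c_f$ is a constant. Its \emph{polyhedron} is $P=\{v: s_f(v)\ge0\text{ for all }f\}$. The \emph{Macbeath region} of $v\in P$ is
\[
P\cap(2v-P)=\{z\in P: s_f(z)\le2s_f(v)\text{ for all }f\}.
\]
\end{definition}

Ignore directions and fix an order on the maximal spanning forests of the multigraph. We write $T(v)$ for the first forest of minimum total slack at $v$. It has the usual \emph{cycle property}: the slack of any edge is at least the slack of each edge on the path of $T(v)$ joining its ends.

We use three known results. The first follows from the relative deviation inequalities of Vapnik and Chervonenkis; see~\cite[Theorem~5.1]{BBL}. We apply it only to Borel families with finitely many real parameters, so measurability causes no difficulty.

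\begin{theorem}[Sampling]\label{thm:vc}
Suppose a family of sets has at most $\Pi$ traces on any $2m$ points, and $\e m\ge4\ln(8\Pi/\delta)$. With probability at least $1-\delta$, a sample of $m$ independent points has both of the following properties. Every set of the family missed by the sample has measure at most $\e$. Every set of the family of measure at most $\e$ contains at most $3\e m$ sample points.
\end{theorem}

\begin{theorem}[Sign patterns; see {\cite[Section~6.2]{Mat}}]\label{thm:signs}
Any $r$ real polynomials of degree at most $\Delta$ in $k$ variables realise at most $(C\Delta r)^k$ sign patterns in $\{-,0,+\}^r$.
\end{theorem}

\begin{theorem}[Spherical isoperimetry; see {\cite[Section~2]{MS}}]\label{thm:levy}
Among nonempty Borel subsets of the sphere of a given measure, a cap has the geodesic $r$-neighbourhood of smallest measure, for every $r>0$.
\end{theorem}

\section{General theorems}\label{sec:general}

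Our first tool is a counting principle. Its idea is known: it underlies the fact that the simplices in a triangulation of a product of two simplices are determined by their degree vectors~\cite[Section~12]{Post}.

\begin{lemma}[Counting by slopes]\label{lem:slopes}
Consider finitely many finite ordered lists of affine functions on $\R^n$. Given $y\in\R^n$, select from each list the first function that is largest at $y$. Then the sum of the gradients of the selected functions determines the selection. Consequently, there are at most $(2e(1+\rho))^n$ selections for which this sum is an integer vector of $\ell_1$-norm at most $\rho n$. In particular, in a difference system on $[n]$ the forest $T(v)$ takes at most $17^n$ values.
\end{lemma}

The Macbeath regions of a polyhedron become arbitrarily thin near its boundary. For a difference system, a small set of points still meets all of them.

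\begin{theorem}[Piercing Macbeath regions]\label{thm:pierce}
Let $P$ be the polyhedron of a difference system on $[n]$. There is a set $Z\subseteq P$ with $|Z|\le(C\ln 2n)^n$ such that every $v\in P$ has a point $z\in Z$ with $2v-z\in P$.
\end{theorem}

So $v$ is the midpoint of a known point of $P$ and an unknown one. The next theorem takes advantage of this. A \emph{star} is a pair $(i,\alpha)$ with \emph{centre} $i\in[n]$ and $\alpha\in[0,\infty]^n$. A vector $y\in\R^n$ \emph{satisfies} the star if $y_j-y_i\le\alpha_j$ for all $j$, and \emph{violates} it otherwise.

\begin{theorem}[Containers for midpoints]\label{thm:stars}
Let $\nu$ be a Borel measure of total mass at most $1$ on stars, and let $\e\in(0,1/2]$. There is a family of at most $\bigl(C\sqrt n\ln(2n/\e)\bigr)^n$ Borel sets of stars with the following property. If the stars violated by $y$ have measure at most $\e$, then the family has a member $G$ such that $\nu(G^c)\le2\e$ and $y/2$ satisfies every star of $G$.
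\end{theorem}

Theorem~\ref{thm:upper} combines these tools as follows. We express a halfspace in a basis taken from a random sample, and group its $d+1$ coordinates into $n$ clusters. For most points, a single cluster decides membership in the halfspace. Certifying which cluster does so costs about $n^{n/2}$ choices, by Theorems~\ref{thm:pierce} and~\ref{thm:stars}. Certifying the sign of that cluster's contribution costs about $d^{(d+1-n)/2}$ choices, by a volume argument. The product is at most about $d^{d/2}$, whatever $n$ is. The factor $\e^{-d}$ is paid only once, when the basis is chosen.

\section{Proofs}\label{sec:proofs}

\subsection{The lower bound}

The factor $\sqrt d$ comes from concentration near the equator of the sphere, as it does in the disagreement coefficient of active learning~\cite{Han}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma$ be the uniform probability measure on $S^{d-1}$. Let $V(r)$ be the measure of a cap of geodesic radius $r$, with $V(r)=1$ for $r\ge\pi$. On $[0,\pi]$ we have $V'(r)=c_d\sin^{d-2}r$, where
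\[
\sqrt d/5\le c_d\le d-1 .
\]
For the left inequality use $c_2=1/\pi$ and, when $d\ge3$, the bound $\cos t\le e^{-t^2/2}$ on $[-\pi/2,\pi/2]$. For the right one use $\int_0^{\pi/2}\sin^{d-2}t\cos t\,dt=1/(d-1)$.

As $V''/V'=(d-2)\cot r$ is non-increasing, $V'$ is a concave function of $V$. It is nonnegative and equals $c_d$ at $V=1/2$. Hence
\begin{equation}\label{eq:cap}
V'(r)\ge\sqrt d/20\quad\text{when }\tfrac18\le V(r)\le\tfrac78,
\qquad\text{and}\qquad V(r)\le r^{d-1}\quad\text{for all }r\ge0.
\end{equation}

Choose $\gamma>0$ with $V(r+2\gamma)\le V(r)+\e/8$ for all $r$. Partition the sphere into finitely many Borel cells with nonempty interior and diameter at most $\gamma$. Choose a finite $X\subset S^{d-1}$ such that, for every union of cells, its measure and the fraction of $X$ in it differ by at most $\e/16$.

Let $\mathcal C$ be an $\e$-container for the halfspaces on $X$. For $F\in\mathcal C$, let $\widetilde F$ be the union of the cells all of whose points of $X$ lie in $F$. Fix $r$ with $1/8\le V(r)\le1/4$. Say that $F$ \emph{serves} $(\theta,r)$ if it contains the trace on $X$ of the closed cap with centre $\theta$ and radius $r+\gamma$, with at most $\e|X|$ extra points. In that case $\widetilde F$ contains the cap with centre $\theta$ and radius $r$, and
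\begin{equation}\label{eq:serve}
V(r)\le\sigma(\widetilde F)\le V(r+2\gamma)+\e+\e/8\le V(r)+5\e/4\le7/8 .
\end{equation}

Suppose the set $\Theta$ of those $\theta$ for which $F$ serves $(\theta,r)$ is nonempty, and write $\sigma(\Theta)=V(\rho)$. The set $\widetilde F$ contains the $r$-neighbourhood of $\Theta$. By Theorem~\ref{thm:levy} and~\eqref{eq:serve}, $V(r+\rho)\le V(r)+5\e/4$. Now~\eqref{eq:cap} gives $\rho\le25\e/\sqrt d$, and so $\sigma(\Theta)\le(25\e/\sqrt d)^{d-1}$. Thus at least $(\sqrt d/(25\e))^{d-1}$ members of $\mathcal C$ serve the radius $r$.

Apply this to the radii with $V(r)=1/8+2\e k$, for integers $0\le k\le1/(16\e)$. By~\eqref{eq:serve}, no member serves two of them. Therefore
\[
|\mathcal C|\ge\frac1{16\e}\pth{\frac{\sqrt d}{25\e}}^{d-1}\ge\pth{\frac{\sqrt d}{50\e}}^d.\qedhere
\]
\end{proof}

\subsection{The general theorems}

\begin{proof}[Proof of Lemma~\ref{lem:slopes}]
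Let $\Phi$ and $\Phi'$ be the sums of the functions selected at $y$ and at $y'$. If their gradients agree, then $\Phi-\Phi'$ is constant. It is nonnegative at $y$ and nonpositive at $y'$, so it is zero. Hence every function selected at one of the two points is largest in its list at the other point as well. Since we always select the first such function, the selections agree.

The number of integer vectors of $\ell_1$-norm at most $\rho n$ is at most $2^n\binom{\lfloor\rho n\rfloor+n}{n}\le(2e(1+\rho))^n$. For the last assertion, take the single list of the functions $-\sum_{f\in T}s_f$, one for each forest $T$, and $\rho=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
An edge is \emph{tight} at $p\in P$ if its slack at $p$ is zero. Let $F(p)$ be the face of $P$ on which all the edges tight at $p$ are tight. Put $\delta=1/(4n)$.

\emph{Moving to a face.} Start at $p=v$. As long as some $p'\in P$ has more tight edges than $p$ and satisfies $s_f(p')\le(1+\delta)s_f(p)$ for all $f$, replace $p$ by $p'$. Each move lowers $\dim F(p)$. After at most $n$ moves we reach a \emph{terminal} point $p$, where no move is possible, and
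\begin{equation}\label{eq:terminal}
s_f(p)\le e^{1/4}s_f(v)\le\tfrac43s_f(v)\quad\text{for all }f.
\end{equation}
We claim that every terminal point satisfies
\begin{equation}\label{eq:deep}
s_f(p)\le\sup_{q\in F(p)}s_f(q)\le(4n+1)s_f(p)\quad\text{for all }f.
\end{equation}
Otherwise there is $q\in F(p)$ for which the maximum $\gamma$ of $(s_f(q)-s_f(p))/s_f(p)$, over the edges not tight at $p$, exceeds $1/\delta$. Then $p'=p-(q-p)/\gamma$ lies in $P$, has a new tight edge, and satisfies $s_f(p')\le(1+1/\gamma)s_f(p)$ for all $f$. This is a possible move, a contradiction.

\emph{Classifying terminal points.} Record the forest $T=T(p)$ and which of its edges are tight. By the cycle property, the ends of any tight edge are joined by a path of tight edges of $T$. Hence $F(p)$ is the set of points of $P$ at which the recorded edges are tight, so the record determines $F(p)$. Next record $k_f=\lfloor\log_2s_f(p)\rfloor$ for each non-tight $f\in T$. By~\eqref{eq:deep} there are $O(\ln2n)$ possibilities for each. By Lemma~\ref{lem:slopes}, the records divide the terminal points into at most $(C\ln2n)^n$ classes.

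\emph{Rounding within a class.} Fix a class $Y$ and contract the tight edges of $T$. The difference of two points of $Y$ is a vector $y$ indexed by the vertices of the contracted forest. We consider such vectors modulo those that are constant on each tree. As coordinates we use $y_i-y_j$, for the non-tight edges $f=(i,j)$ of $T$. In these coordinates $Y$ lies in a box with sides $2^{k_f}$.

Call the components formed by the edges with $k_f\le k$ the \emph{$k$-components}, and call the least vertex of each its \emph{leader}. Suppose $i$ is not the least vertex of its tree. Let $k(i)$ be the least $k$ for which $i$ does not lead its $k$-component, and let $\pi(i)$ be the leader of that component. Define
\[
Q=\{y:\ |y_i-y_{\pi(i)}|\le2^{k(i)}/8\ \text{ for all such }i\}.
\]
The numbers $k(i)$ form the same multiset as the numbers $k_f$, since both record the drops in the number of components. The pairs $(i,\pi(i))$ form a forest with the same components as $T$, so the change of coordinates between the two forests is unimodular. Thus $\vol(Q/2)=\prod_f(2^{k_f}/8)$.

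The values $k(i),k(\pi(i)),\dots$ strictly increase. Summing a geometric series, we see that for $y\in Q$ the value at any vertex is within $2^k/4$ of the value at the leader of its $k$-component. Therefore
\begin{equation}\label{eq:Q}
|y_i-y_j|\le2^k/2\quad\text{if $y\in Q$ and $i,j$ lie in one $k$-component.}
\end{equation}

Take a maximal set $Z_Y\subseteq Y$ in which no two points differ by a vector of $Q$. The sets $z+Q/2$, for $z\in Z_Y$, are disjoint. By~\eqref{eq:Q} they lie in a box with sides $\frac32\,2^{k_f}$. Hence $|Z_Y|\le12^n$.

Given $p\in Y$, choose $z\in Z_Y$ with $z-p\in Q$, and let $f$ be any edge of the system. If the path of $T$ joining its ends has only tight edges, then $s_f(z)=s_f(p)$. Otherwise let $k$ be the largest value $k_{f'}$ on that path. The cycle property gives $s_f(p)\ge2^k$, and then~\eqref{eq:Q} gives $s_f(z)\le\frac32s_f(p)$. In both cases $s_f(z)\le2s_f(v)$, by~\eqref{eq:terminal}. So $Z=\bigcup_YZ_Y$ is as required.
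\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
We may assume that $\nu$ is a probability measure, by placing the missing mass on a star with $\alpha\equiv\infty$. Put $k=\lceil\sqrt n\rceil$. Draw $M=\lceil C'n^{3/2}\ln(2n/\e)/\e\rceil$ independent stars, where $C'$ is a large constant.

Given $y$, sort $[n]$ by decreasing $y_j$, breaking ties by index. Cut the sorted list into at most $k$ consecutive \emph{blocks} of size $k$, the last possibly shorter. Earlier blocks are called \emph{higher}, and $[i]_y$ denotes the block of $i$. Define the following thresholds, each a minimum over the sampled stars that $y$ satisfies.
\begin{itemize}
\item For $i,j$ in the same block, $\beta_{ij}$ is the least $\alpha_j$ among the stars with centre $i$.
\item For each $i$, $\beta'_i$ is the least $\alpha_j$ among the stars with centre $i$ and all $j$ in blocks higher than $[i]_y$.
\item For each block $I$ and each $j$ in a higher block, $\beta''_{Ij}$ is the least $\alpha_j$ among the stars with centre in $I$.
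\end{itemize}
There are at most $3nk$ thresholds. Let $G(y)$ consist of all stars $(i,\alpha)$ such that
\[
\alpha_j\ge\beta_{ij}\ \text{ for }j\in[i]_y,
\qquad
\alpha_j\ge\max\{\beta'_i,\beta''_{[i]_y j}\}\ \text{ for $j$ in higher blocks.}
\]
It contains every sampled star that $y$ satisfies.

\emph{The vector $y/2$ satisfies $G(y)$.} Let $(i,\alpha)\in G(y)$ and $\alpha_j<\infty$. If $j$ is in a lower block than $i$, then $y_j-y_i\le0$. If it is in the same block, then $y_j-y_i\le\beta_{ij}\le\alpha_j$. Suppose it is in a higher block. The stars attaining $\beta'_i$ and $\beta''_{[i]_yj}$ give an index $j'$ in a block higher than $[i]_y$, and an index $i'\in[i]_y$, such that $y_{j'}-y_i\le\alpha_j$ and $y_j-y_{i'}\le\alpha_j$. Since $y_{i'}\le y_{j'}$,
\[
y_j-y_i=(y_j-y_{i'})+(y_{i'}-y_{j'})+(y_{j'}-y_i)\le2\alpha_j .
\]

\emph{The measure of $G(y)$.} Consider all sets of the form $\{\text{stars satisfied by }y\}\setminus G$, where $G$ is defined as above from arbitrary blocks and thresholds. Consider also the sets $\{\text{stars violated by }y\}$. By Theorem~\ref{thm:signs}, together they have at most $(2Mn)^{O(nk)}$ traces on any $2M$ stars. If $C'$ is large, we can fix a sample satisfying both conclusions of Theorem~\ref{thm:vc}. Let $y$ violate stars of measure at most $\e$. Then $\nu(G(y)^c)\le2\e$, and $y$ violates at most $3\e M$ sampled stars.

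\emph{The number of sets.} We apply Lemma~\ref{lem:slopes} to two kinds of lists. For each sampled star $(i,\alpha)$, list first the zero function and then the functions $y_j-y_i-\alpha_j$ with $\alpha_j<\infty$. For each positive integer $b<n/k$, list the functions $\sum_{j\in I}y_j$ with $|I|=bk$, in lexicographic order of $I$.

The selection at $y$ determines the satisfied sampled stars and the ordered blocks, and hence $G(y)$. For the vectors $y$ under consideration, the sum of the selected gradients is an integer vector of $\ell_1$-norm at most $6\e M+nk=O(n^{3/2}\ln(2n/\e))$. Lemma~\ref{lem:slopes} gives the stated bound.
\end{proof}

\subsection{The upper bound}

We now prove Theorem~\ref{thm:upper}. It suffices to construct a $3\e$-bracket of the stated size, since replacing $\e$ by $\e/3$ only changes $C$. Put $D=d+1$, and embed $\R^d$ in $\R^D$ by prefixing the coordinate $1$. Halfspaces are then given by the sign of $\ip xw$, for $w\in\R^D$. With $C_1$ a large constant, set
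\[
\ell=\ln\frac{100D}{\e},\qquad m=\left\lceil\frac{C_1D\ell^2}{\e}\right\rceil,\qquad \tau=\lceil\ln^2m\rceil,\qquad
K=\min\left\{1,\sqrt{\frac{\ln\ell}{\ln(1/\e)}}\right\},
\]
\[
R=\e^{-K},\qquad \Lambda=(2\tau)^{1/K},\qquad \eta=\frac1{100DR},\qquad W=\ln\frac{2eD}{\eta}.
\]
Then $\ln m$ and $W$ are $O(\ell)$, and
\begin{equation}\label{eq:loss}
\ln(\ell R\Lambda)=O\bigl(\kappa+\sqrt{\kappa\ln(1/\e)}\bigr).
\end{equation}

Let $S$ consist of the $D$ standard basis vectors and $m-D$ independent points drawn from the given measure $\mu$. The one property needed from this sample is Claim~\ref{clm:net}; Steps 1--4 work for every outcome. Call $w$ \emph{generic} if $\ip xw\ne0$ for all $x\in S$. We attach a record to each generic $w$, bound the number of records, and construct one pair of sets for each record.

\subsubsection*{Step 1: Choosing a basis}

Give each $x\in S$ an independent uniform label $\xi_x\in[0,1]$, and the weight $\omega_x=\max\{\xi_x,\e\}^{-K}\in[1,R]$. For generic $w$, choose a basis $B\subseteq S$ of $\R^D$ that maximises
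\[
|\det B|\prod_{x\in B}\frac{\omega_x}{|\ip xw|}.
\]
List its elements as $x_1,\dots,x_D$ in the order of $S$, and choose $b_j=\pm x_j$ so that $t_j=\ip{b_j}w>0$. For any $x\in\R^D$ write $x=\sum_ja_j(x)b_j$. For $x\in S$ put
\[
A_{xj}=\frac{a_j(x)t_j}{\ip xw},\qquad\text{so that}\qquad\sum_jA_{xj}=1 .
\]
A nonzero minor of $A$ is, up to sign, the factor by which $|\det B|/\prod_{x\in B}|\ip xw|$ changes when the elements indexing its columns are replaced by those indexing its rows. The choice of $B$ therefore gives
\begin{equation}\label{eq:minors}
|A_{xj}|\le\omega_{x_j}/\omega_x,\qquad\text{and every $k\times k$ minor of $A$ has absolute value at most }R^k .
\end{equation}

Call $x\in S$ \emph{spread} if $\max_j|A_{xj}|<1/(2\tau)$. The entries with $|A_{xj}|\ge1/(2D)$ have absolute sum at least $1/2$, so a spread element has more than $\tau$ of them. There is a set $J\subseteq[D]$ with $|J|\le2D/\ln m$ that contains such an index $j$ for every spread $x$. Indeed, if nothing is spread take $J=\emptyset$. Otherwise $D>\tau$, and $\lceil(D/\tau)\ln m\rceil$ random indices work with positive probability.

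Put $t_j^*=2Dt_j$ for $j\in J$, and $t^*_j=t_j$ for $j\notin J$. The \emph{head} $h(x)$ of $x\in S$ is the first $j$ maximising $|a_j(x)|t_j^*$. Spread elements have their heads in $J$. So if $h(x)=j\notin J$, then $|A_{xj}|=\max_i|A_{xi}|\ge1/(2\tau)$. By~\eqref{eq:minors} we get $\omega_x\le2\tau\omega_{x_j}$, and hence
\begin{equation}\label{eq:adm}
\xi_{x_j}\le\Lambda(\xi_x+\e)\qquad\text{whenever }h(x)=j\notin J .
\end{equation}
The first part of the record consists of $B$, the signs, $J$ and $h$.

\begin{claim}\label{clm:basis}
The labels can be fixed so that this part takes at most $\e^{-d}(C\Lambda\ell^5)^D$ values.
\end{claim}

\begin{proof}
A \emph{candidate} consists of a signed basis from $S$, a set $J$ with $|J|\le2D/\ln m$, and a map $h\colon S\to[D]$ of the following form: for some $y\in\R^D$, $h(x)$ is the first maximiser of $\ln|a_j(x)|+y_j$ among the $j$ with $a_j(x)\ne0$. The set of candidates does not depend on the labels. Every value that occurs is a candidate satisfying~\eqref{eq:adm}.

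Given the basis, Lemma~\ref{lem:slopes} shows that $h$ is determined by the numbers $q_j=|h^{-1}(j)|$. These sum to $m$, and they are positive because $h(x_j)=j$.

The minimum of $q-1\ge1$ uniform labels has mean $1/q$. So for a fixed candidate and $j\notin J$, the conditions~\eqref{eq:adm} with head $j$ hold with probability at most $\Lambda(1/q_j+\e)$; for $q_j=1$ this is trivial. These events involve disjoint sets of labels and are independent. For $j\in J$ we use $1\le m/q_j$, and note that $m^{|J|}\le e^{2D}$. The candidate thus satisfies~\eqref{eq:adm} with probability at most
\[
(e^2\Lambda)^D\prod_j\frac{1+\e q_j}{q_j}\le(e^2\Lambda)^D\pth{1+\frac{\e m}D}^D\prod_j\frac1{q_j},
\]
by the inequality of arithmetic and geometric means.

Some $q_j$ is at least $m/D$, and it is determined by the others. Hence
\[
\sum_q\prod_j\frac1{q_j}\le\frac{D^2}m(1+\ln m)^{D-1}.
\]
There are at most $4^D(em/D)^D$ choices of the signed basis and $J$. As $m/D=O(\ell^2/\e)$, the expected number of candidates satisfying~\eqref{eq:adm} is at most $\e^{-(D-1)}(C\Lambda\ell^5)^D$.
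\end{proof}

\subsubsection*{Step 2: Clustering the coordinates}

Let $u_j=\ln t_j$. For each $x\in S$ and each $j\ne h(x)$ with $a_j(x)\ne0$, introduce an edge $(h(x),j)$ with slack
\[
\ln\bigl(|a_{h(x)}(x)|\,t^*_{h(x)}\bigr)-\ln\bigl(|a_j(x)|\,t^*_j\bigr)\ \ge0 .
\]
This is a difference system in the variables $u$, and it is determined by the record so far. Call an edge \emph{short} if its slack is at most $W$. The \emph{clusters} are the components of the graph of short edges on $[D]$. Let $n$ be their number.

The least element of a cluster $U$ is its \emph{root}. Let $v_U$ be the value of $u$ at the root, and for $j\in U$ put
\[
o_j=\lfloor u_j-v_U\rfloor,\qquad \theta_j=e^{u_j-v_U-o_j}\in[1,e).
\]
Thus $t_j=e^{v_U}e^{o_j}\theta_j$, with $o_j=0$ and $\theta_j=1$ at the roots.

Add to the record the forest $T(u)$, its short edges, and the integers $o_j$. By the cycle property, the short edges of $T(u)$ span the clusters. Along such an edge $(i,j)$, the difference $u_i-u_j$ lies in a known interval of length $W$, which leaves at most $W+3$ values for $o_i-o_j$. By Lemma~\ref{lem:slopes}, this step multiplies the number of records by at most $(C\ell)^D$.

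For $x\in\R^D$ and a cluster $U$, define a linear form and a seminorm by
\[
L_{x,U}(\zeta)=\sum_{j\in U}a_j(x)e^{o_j}\zeta_j,\qquad \|x\|_U=\max_{j\in U}|a_j(x)|e^{o_j}.
\]
Both are determined by the record, and $\ip xw=\sum_Ue^{v_U}L_{x,U}(\theta)$. For $z\in\R^n$, say that $U$ \emph{dominates $x$ at $z$} if
\[
\|x\|_U>0\qquad\text{and}\qquad e^{z_V}\|x\|_V\le\eta\,e^{z_U}\|x\|_U\ \text{ for all clusters }V\ne U.
\]
At most one cluster does so. Summing over the other clusters gives
\begin{equation}\label{eq:dom}
\bigl|e^{-v_U}\ip xw-L_{x,U}(\theta)\bigr|\le eD\eta\|x\|_U=\frac{e}{100R}\|x\|_U
\qquad\text{if $U$ dominates $x$ at $v$.}
\end{equation}

Now let $x\in S$, and let $U=U(x)$ be the cluster of $h(x)$. For $j$ in another cluster $V$, the edge introduced for $x$ and $j$ is absent or is not short. So
\[
e^{v_V}|a_j(x)|e^{o_j}\le|a_j(x)|t^*_j\le e^{-W}|a_{h(x)}(x)|t^*_{h(x)}\le2eDe^{-W}e^{v_U}\|x\|_U=\eta e^{v_U}\|x\|_U .
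\]
Thus $U(x)$ dominates $x$ at $v$. By~\eqref{eq:minors} we also have $e^{v_U}\|x\|_U\le R|\ip xw|$. Writing $L_x=L_{x,U(x)}$, we conclude from~\eqref{eq:dom} that
\begin{equation}\label{eq:margin}
|L_x(\theta)|\ge\tfrac12e^{-v_U}|\ip xw|\ge\frac{\|x\|_U}{2R}>0\qquad(x\in S,\ U=U(x)).
\end{equation}

\subsubsection*{Step 3: A reference point for the cluster scales}

Let $P$ be the set of $z\in\R^n$ at which $U(x)$ dominates $x$ for every $x\in S$. It is the polyhedron of a difference system determined by the record, and $v\in P$. By Theorem~\ref{thm:pierce}, we can add to the record a point $z\in P$ such that $z'=2v-z$ also lies in $P$. This multiplies the number of records by at most $(C\ell)^D$. The point $z'$ is not recorded.

\subsubsection*{Step 4: Locating the halfspace inside the clusters}

Let $p=D-n$, and identify $\R^p$ with the vectors of $\R^D$ that vanish at the roots. Let $\Theta$ be the set of vectors $\theta$ arising from the generic $w$ with the current record. It lies in a translate of $\R^p$, inside a cube of side $e-1$.

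\begin{claim}\label{clm:ellipsoid}
The set $\Theta$ is covered by at most $(CR\sqrt{\ell D})^p$ sets $\theta^\circ+E/8$, where $\theta^\circ\in\Theta$ and
\[
E=\Bigl\{\zeta\in\R^p:\sum_{x\in I}\lambda_xL_x(\zeta)^2\le1\Bigr\}
\]
is a bounded ellipsoid with $I\subseteq S$, $|I|\le C_0D\ell$ and $\lambda_x>0$. The constant $C_0$ does not depend on $C_1$. Moreover, for each of these sets, every $x\in S$ satisfies, with $U=U(x)$,
\begin{equation}\label{eq:cert}
\sup_{\zeta\in E}|L_{x,U}(\zeta)|\le2|L_{x,U}(\theta^\circ)|
\qquad\text{and}\qquad
\|x\|_U\le2R\,|L_{x,U}(\theta^\circ)| .
\end{equation}
\end{claim}

The proof combines a greedy determinant-doubling argument, similar to that of~\cite{AK}, with the standard packing of Macbeath regions~\cite{ELR}.

\begin{proof}
The second inequality in~\eqref{eq:cert} is~\eqref{eq:margin}. If $p=0$, take $E=\{0\}$. Assume $p\ge1$.

For $\theta\in\Theta$ and $x\in S$, let $g_x\in\R^p$ represent the linear form $\zeta\mapsto L_x(\zeta)/L_x(\theta)$. Its coordinates vanish outside $U=U(x)$, and at a non-root $j\in U$ its coordinate is
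\[
A_{xj}\cdot\frac1{\theta_j}\cdot\frac{e^{-v_U}\ip xw}{L_x(\theta)},
\]
where $w$ is any vector with the current record that gives $\theta$. The second factor is at most $1$, and by~\eqref{eq:margin} the third is at most $2$ in absolute value. A nonzero determinant of $p$ vectors $g_x$ factors over the clusters into rescaled minors of $A$. By~\eqref{eq:minors}, its absolute value is at most $(2R)^p$.

Start with $I=\{x_j: j\text{ is not a root}\}$, and write $\Gamma=\sum_{x\in I}g_xg_x^{\mathsf T}$. Since $g_{x_j}$ is the $j$th unit vector divided by $\theta_j$, initially $\det\Gamma\ge e^{-2p}$. While some $x\in S$ has $g_x^{\mathsf T}\Gamma^{-1}g_x>1$, add it to $I$. Such an $x$ is not already in $I$, and adding it more than doubles $\det\Gamma$. By the Cauchy--Binet formula, at all times
\[
2^{|I|-p}e^{-2p}\le\det\Gamma\le\binom{|I|}p(2R)^{2p}\le\pth{4eR^2|I|/p}^p .
\]
As $\ln R\le\ell$, the process stops with $|I|\le C_0p\ell$ and $\det\Gamma\le(C\ell R^2)^p$. Define
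\[
E(\theta)=\{\zeta:\zeta^{\mathsf T}\Gamma\zeta\le1\},\qquad
Q(\theta)=\{\zeta\in\R^p:|L_x(\zeta)|\le|L_x(\theta)|\text{ for all }x\in S\}.
\]
The stopping rule gives $E(\theta)\subseteq Q(\theta)$, and the basis elements give $Q(\theta)\subseteq[-e,e]^p$. The unit ball contains a cube of side $2/\sqrt p$, so
\begin{equation}\label{eq:vol}
\vol E(\theta)\ge(CR\sqrt{\ell p})^{-p}.
\end{equation}

Choose a maximal family of points $\theta^k\in\Theta$ for which the sets $\theta^k+Q(\theta^k)/5$ are disjoint. Write $Q_k=Q(\theta^k)$ and $E_k=E(\theta^k)$. The disjoint sets lie in a cube of side $e-1+2e/5<3$, so $\sum_k\vol Q_k\le15^p$.

For any $\theta\in\Theta$, maximality gives a $k$ such that
\[
|L_x(\theta)-L_x(\theta^k)|\le\tfrac15\bigl(|L_x(\theta)|+|L_x(\theta^k)|\bigr)\quad\text{for all }x\in S.
\]
Then $|L_x(\theta)|\le\frac32|L_x(\theta^k)|$, and it follows that $\theta\in\theta^k+Q_k/2$.

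In $\Theta\cap(\theta^k+Q_k/2)$, take a maximal set of points $\theta^\circ$ no two of which differ by a vector of $E_k/8$. The sets $\theta^\circ+E_k/8$ cover this part of $\Theta$. The sets $\theta^\circ+E_k/16$ are disjoint and lie in $\theta^k+Q_k$, so there are at most $16^p\vol Q_k/\vol E_k$ of them. Summing over $k$ and using~\eqref{eq:vol} gives the stated count. Finally, for $x\in S$,
\[
\sup_{\zeta\in E_k}|L_x(\zeta)|\le|L_x(\theta^k)|\le2|L_x(\theta^\circ)|.\qedhere
\]
\end{proof}

Add to the record a pair $(\theta^\circ,E)$ from the claim with $\theta\in\theta^\circ+E/8$.

\subsubsection*{Step 5: From the sample to the measure}

For generic $w$, let $H(w)$ be the set of $x\in\R^D$ for which some cluster $U$ dominates $x$ at both $z$ and $z'$ and satisfies~\eqref{eq:cert}. Steps 3 and 4 show that $S\subseteq H(w)$.

\begin{claim}\label{clm:net}
If $C_1$ is large enough, then $S$ can be chosen so that $\mu(H(w))\ge1-\e$ for every generic $w$, whatever the labels and the choices in Steps 1--4.
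\end{claim}

\begin{proof}
The set $H(w)$ is specified by discrete data and real parameters. The discrete data are the positions in $S$ of the elements of $B$ and $I$, the signs of the basis, the partition into clusters, and the clusters $U(x)$ for $x\in I$. There are $m^{O(D\ell)}$ possibilities. The real parameters are $e^{o_j}$, $e^{z_U}$, $e^{z'_U}$, $\theta^\circ_j$ and $\lambda_x$. There are $O(D\ell)$ of them. In this proof, no implied constant depends on $C_1$.

Fix the discrete data and condition on the elements in the chosen positions. We may assume that $B$ is a basis. At least $m/2$ elements of $S$ remain independent with law $\mu$. Let the real parameters take arbitrary positive values for which $E$ is bounded.

For fixed $x$, membership in the resulting set depends on the signs of $O(D^2)$ polynomials of degree $O(D)$ in the parameters. For domination, and for the second inequality in~\eqref{eq:cert}, this is seen by expanding the maxima. The first inequality in~\eqref{eq:cert} reads
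\[
g^{\mathsf T}\operatorname{adj}(\Gamma)\,g\le4L_{x,U}(\theta^\circ)^2\det\Gamma,
\]
where $\Gamma$ is the matrix of $E$ and $g$ represents $L_{x,U}$ on $\R^p$. By Theorem~\ref{thm:signs}, these sets have $m^{O(D\ell)}$ traces on any $2m$ points.

Now $\e m\ge C_1D\ell^2$, while $\ln m=O(\ell+\ln C_1)$. For large $C_1$ we can thus apply Theorem~\ref{thm:vc} and take a union bound over the discrete data. With positive probability, every set of the above form that contains $S$ has measure at least $1-\e$.
\end{proof}

\subsubsection*{Step 6: The brackets}

Let $X_z$ be the set of $x\in\R^D$ that some cluster $U_z(x)$ dominates at $z$. To $x\in X_z$ assign the star on the set of clusters with centre $U=U_z(x)$, with $\alpha_U=0$, and with
\[
\alpha_V=\ln\frac{\eta e^{z_U}\|x\|_U}{e^{z_V}\|x\|_V}\in[0,\infty]\qquad(V\ne U).
\]
A vector $y$ satisfies this star exactly when $U$ dominates $x$ at $z+y$. Let $\nu$ be the image of $\mu|_{X_z}$ under this assignment. It is determined by the record.

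The vector $y=z'-z=2(v-z)$ satisfies the star of every $x\in H(w)$. By Claim~\ref{clm:net}, the stars it violates have measure at most $\e$. Theorem~\ref{thm:stars} provides a set $G$, among at most $(C\ell\sqrt D)^n$ possibilities, such that $\nu(G^c)\le2\e$ and $v-z$ satisfies all of $G$. Adding $G$ completes the record.

Call $x$ \emph{certified} if $x\in X_z$, its star belongs to $G$, and~\eqref{eq:cert} holds for $U=U_z(x)$. This notion depends only on the record. An uncertified point lies outside $H(w)$ or has its star outside $G$. So the uncertified points have measure at most $3\e$.

Let $x$ be certified, let $U=U_z(x)$, and let $w$ be any generic vector with this record. Then $U$ dominates $x$ at $v$, and $\theta-\theta^\circ\in E/8$. By~\eqref{eq:dom} and~\eqref{eq:cert}, we have $L_{x,U}(\theta^\circ)\ne0$ and
\[
\bigl|e^{-v_U}\ip xw-L_{x,U}(\theta^\circ)\bigr|\le\pth{\frac{2e}{100}+\frac14}|L_{x,U}(\theta^\circ)|<|L_{x,U}(\theta^\circ)| .
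\]
Hence $\ip xw$ has the sign of $L_{x,U}(\theta^\circ)$.

Let $F^-$ be the set of certified points for which this sign is positive, and let $F^+$ be $F^-$ together with all uncertified points. These are Borel sets with $\mu(F^+\setminus F^-)\le3\e$, and
\[
F^-\subseteq\{x:\ip xw>0\}\subseteq F^+
\]
for every generic $w$ with the given record. The number of records is at most
\[
\underbrace{\e^{-d}(C\Lambda\ell^5)^D}_{\text{Step 1}}\cdot
\underbrace{(C\ell)^{2D}}_{\text{Steps 2, 3}}\cdot
\underbrace{(CR\sqrt{\ell D})^{D-n}}_{\text{Step 4}}\cdot
\underbrace{(C\ell\sqrt D)^{n}}_{\text{Step 6}}
\le\e^{-d}D^{D/2}(CR\Lambda\ell^8)^D,
\]
where the left side is maximised over $n$. Since $D^{D/2}\le C^dd^{d/2}$, estimate~\eqref{eq:loss} gives the bound of Theorem~\ref{thm:upper}.

It remains to treat arbitrary halfspaces. Given $w$, choose generic vectors $w_k=w\pm(1/k,0,\dots,0)+r_k$ with $|r_k|\le k^{-2}$. On points with first coordinate $1$, the sets $\{\ip x{w_k}>0\}$ converge pointwise to $\{\ip xw\ge0\}$ for the plus sign, and to $\{\ip xw>0\}$ for the minus sign. One of our finitely many pairs encloses infinitely many sets of the sequence, and so it encloses the limit. This completes the proof of Theorem~\ref{thm:upper}.\qed

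\begin{thebibliography}{EHKS20}

\bibitem[AK08]{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74, 2008.

\bibitem[BBL05]{BBL} S.~Boucheron, O.~Bousquet and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 2005.

\bibitem[BKMS21]{BKMS} M.~Braverman, G.~Kol, S.~Moran and R.~R. Saxena. Near optimal distributed learning of halfspaces for two parties. \emph{COLT}, 2021. See also arXiv:1909.03547.

\bibitem[CF90]{CF} B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica} 10, 1990.

\bibitem[DGM21]{DGM} K.~Dutta, A.~Ghosh and S.~Moran. Uniform brackets, containers, and combinatorial Macbeath regions. arXiv:2111.10048, 2021.

\bibitem[EHKS20]{EHKS} E.~Ezra, S.~Har-Peled, H.~Kaplan and M.~Sharir. Decomposing arrangements of hyperplanes: VC-dimension, combinatorial dimension, and point location. \emph{Discrete Comput. Geom.} 64, 2020. arXiv:1712.02913.

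\bibitem[ELR70]{ELR} G.~Ewald, D.~G. Larman and C.~A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1970.

\bibitem[Han07]{Han} S.~Hanneke. A bound on the label complexity of agnostic active learning. \emph{ICML}, 2007.

\bibitem[Hau95]{Haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.

\bibitem[HRS20]{HRS} N.~Haghtalab, T.~Roughgarden and A.~Shetty. Smoothed analysis of online and differentially private learning. \emph{NeurIPS}, 2020.

\bibitem[Mat02]{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem[MR17]{MR} N.~H. Mustafa and S.~Ray. $\e$-Mnets: hitting geometric set systems with subsets. \emph{Discrete Comput. Geom.} 57, 2017.

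\bibitem[MS86]{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}. Lecture Notes in Mathematics 1200, Springer, 1986.

\bibitem[Pos09]{Post} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009.

\end{thebibliography}

\end{document}
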